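\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ad}{\operatorname{ad}}

\title[Averages on Nilpotent Groups]{Averages on Nilpotent Groups:\\ Sharp Improving and Fractional Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a,b$ generate the free nilpotent group of rank two and step $d\ge 2$, and form the averages
\[
\A_N f(x)=N^{-1}\sum_{n=1}^N f(xa^nb^{-n}).
\]
We find their $\ell^p\to\ell^q$ norms for all $1\le p\le q\le\infty$. If $D+1$ is the degree of growth of the group, the norm is $N^{-\theta+o(1)}$, where
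\[
\theta=\min\{D(1/p-1/q),\ 1/p,\ 1-1/q\}.
\]
Away from three line segments, the norm is comparable to $N^{-\theta}$. The same holds, with $D=6$, for the curves $(n,n^2,cn^3)$ in the discrete Heisenberg group. The scale-free inequalities remain true when $n$ runs over the primes. As a corollary, we characterize the exponents for which the associated discrete fractional integrals are bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\h=\h_1\oplus\dots\oplus\h_d$ be a graded Lie algebra over $\mathbb Q$, of step $d\ge2$, which is generated by a basis $A,B$ of $\h_1$. In the corresponding nilpotent group, put $a=\exp A$, $b=\exp B$, and $\gamma(n)=a^nb^{-n}$. On the discrete group $\Gamma$ generated by the $\gamma(n)$, define
\[
\A_Nf(x)=\frac1N\sum_{n=1}^Nf(x\gamma(n)).
\]
We determine the $\ell^p$ improving properties of these averages.

Set
\[
m=\dim\h,\qquad D=\sum_{j=1}^d j\dim\h_j-1 .
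\]
We assume throughout that
\begin{equation}\label{e:hyp}
dm\le 2D .
\end{equation}
This is automatic if $d\le6$, or if $\dim\h_2\le\dots\le\dim\h_d$. There are three examples to keep in mind.
\begin{enumerate}
\item The algebra $\h$ is free of step $d$. Then $\gamma$ is the non-commutative moment curve. Every polynomial sequence that starts at the identity of a torsion-free nilpotent group is a homomorphic image of one of these curves.
\item For $c\in\Z$, the curve $\gamma(n)=(n,n^2,cn^3)$ in the Heisenberg group, whose law is $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. Here $D=6$.
\item The usual moment curve in $\Z^d$, for which $D=d(d+1)/2$. We list it for comparison, since our concern is the non-commutative case.
\end{enumerate}

For $1\le p\le q\le\infty$, write
\begin{equation}\label{e:theta}
\theta(p,q)=\min\Bigl\{D\Bigl(\frac1p-\frac1q\Bigr),\ \frac1p,\ 1-\frac1q\Bigr\}.
\end{equation}
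The three terms arise from testing on a ball, and from testing the adjoint and the operator on a point mass. Our main result is that there are no other obstructions.

\begin{theorem}\label{t:main}
For $1\le p\le q\le\infty$, $\epsilon>0$, and all integers $N\ge1$,
\begin{equation}\label{e:main}
N^{-\theta(p,q)}\lesssim\|\A_N\|_{\ell^p\to\ell^q}\lesssim_\epsilon N^{-\theta(p,q)+\epsilon}.
\end{equation}
One can take $\epsilon=0$ if just one of the three terms in \eqref{e:theta} attains the minimum. In particular, with $p'=\frac p{p-1}$,
\begin{equation}\label{e:diag}
\|\A_Nf\|_{\ell^{p'}}\lesssim_p N^{-D(1/p-1/p')}\|f\|_{\ell^p},\qquad 2-\tfrac1D<p\le2,
\end{equation}
and this inequality fails for $p<2-\frac1D$.
\end{theorem}

The scale-free range does not shrink when we pass to the primes. The letter $\pi$ always denotes a prime. Put
\[
\mathcal P_Nf(x)=\frac1N\sum_{\pi\le N}(\log \pi)f(x\gamma(\pi)).
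\]

\begin{theorem}\label{t:primes}
If $0\le D(\frac1p-\frac1q)<\min\{\frac1p,1-\frac1q\}$, then
\[
\|\mathcal P_N\|_{\ell^p\to\ell^q}\lesssim_{p,q} N^{-D(1/p-1/q)} .
\]
\end{theorem}

Since Theorem~\ref{t:main} has no loss in this range, it settles the problem of fractional integration along $\gamma$, including the critical line.

\begin{corollary}\label{c:frac}
Let $0<\lambda<1$ and $1\le p\le q\le\infty$. The operator
\[
\mathcal I_\lambda f(x)=\sum_{n\ge1}n^{-\lambda}f(x\gamma(n))
\]
is bounded from $\ell^p$ to $\ell^q$ if and only if
\[
\frac1p-\frac1q\ge\frac{1-\lambda}D,\qquad \frac1p>1-\lambda,\qquad\frac1q<\lambda .
\]
\end{corollary}

The universality of the first example gives a scale-free inequality for every polynomial sequence.

\begin{corollary}\label{c:general}
Let $g$ be a polynomial sequence in a finitely generated torsion-free nilpotent group, with $g(0)$ the identity. Put $S_N=\{g(n)^{\pm1}:0\le n\le N\}$. There is a $p_0<2$ so that for $p_0<p\le2$ and all integers $r\ge1$,
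\[
\Bigl\|\frac1N\sum_{n=1}^Nf(\,\cdot\,g(n))\Bigr\|_{\ell^{p'}}\lesssim_{g,p,r}|S_N^r|^{1/p'-1/p}\|f\|_{\ell^p}.
\]
\end{corollary}

We do not claim that the $p_0$ we obtain is optimal. In particular, we do not find the sharp range for $n^d$ in $\Z$. We also leave open whether \eqref{e:hyp} is needed, and whether $\epsilon$ is needed on the three exceptional segments.

\bigskip
The study of discrete fractional integrals along polynomial curves was begun by Stein and Wainger \cite{SW}. Scale-free inequalities for polynomial averages were obtained by Han, Kova\v c, Lacey, Madrid and Yang \cite{HKLMY}, who used the Vinogradov mean value theorem of Bourgain, Demeter and Guth \cite{BDG}. Dendrinos, Hughes and Vitturi \cite{DHV} stated the conjectural three-term bound for curves in $\Z^d$, and proved subcritical cases of it. On the discrete Heisenberg group, Pierce \cite{P} found nearly sharp bounds for a fractional integral along a hypersurface. For curves, the continuous theory is due to Secco \cite{Se} on the Heisenberg group, and to Tao and Wright \cite{TW} in general.

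Work on discrete nilpotent averages has concentrated on maximal inequalities and ergodic theorems. Ionescu, Magyar, Mirek and Szarek \cite{IMMS} treated step two, and arbitrary step is the subject of the recent preprints \cite{N1,N2}. To our knowledge, the sharp improving range was not known for any curve that generates a non-commutative nilpotent group. Nor do we know of a sharp mean value theorem for these groups.

\medskip
The proof of Theorem~\ref{t:main} uses no estimates for Weyl sums. We count incidences in $2$-adic cosets, one scale at a time. This combines the iterated paths of Christ \cite{C} and Tao--Wright \cite{TW} with the congruence argument of Linnik \cite{L}. The scales are chosen by uniformization, as in Bourgain \cite{B10} and Keleti--Shmerkin \cite{KS}. The result is \eqref{e:main}. We then remove the $\epsilon$ by a High Low decomposition, in which the Low term is passed to a smaller scale by the large sieve. For Theorem~\ref{t:primes}, we use the High Low argument of Han, Krause, Lacey and Yang \cite{HKLY} for the primes, with Gowers norms in place of Fourier multipliers.

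\section{Preliminaries}

Implied constants may depend on $\h$ and on the exponents. We write $(f,g)$ for the inner product on $\ell^2$, and $\Omega$, $E$, $F$ for finite sets. An estimate $(T\one_F,\one_E)\le C|F|^{1/p}|E|^{1-1/q}$ for a positive operator $T$ is called \emph{restricted}. By the Marcinkiewicz theorem, restricted estimates at two points with distinct $p$ and distinct $q$ give the strong estimate at the points between them with $p\le q$. The constant is a multiple of the corresponding geometric mean.

We first check the claims about \eqref{e:hyp} and the examples. Since $\dim\h_1=2$ and $\dim\h_2=1$,
\[
2D-dm=\sum_{j=3}^d(2j-d)(\dim\h_j-1).
\]
No term is negative if $d\le 6$. If the dimensions are non-decreasing, as they are for a free algebra, pair $j$ with $d-j$. Next, the curve $\gamma(t)=e^{tA}e^{-tB}$ is determined by its logarithmic derivative
\begin{equation}\label{e:log}
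\gamma(t)^{-1}\gamma'(t)=e^{t\ad B}(A-B).
\end{equation}
For the Heisenberg curve, take the basis $B,X,Y,Z$ with non-zero brackets $[X,Y]=Z$, $[B,X]=2Y$, $[B,Y]=(3c-2)Z$, and put $A=B+X$. Then \eqref{e:log} equals $X+2tY+(3c-2)t^2Z$, which is the logarithmic derivative of $(t,t^2,ct^3)$. For the moment curve, take commuting $X_1,\dots,X_d$, with $[B,X_j]=(j+1)X_{j+1}$ and $A=B+X_1$.

\medskip
It is convenient to enlarge $\Gamma$. Let $M$ be a common denominator for the coefficients of the Campbell--Hausdorff series through order $d$. Let $\mathfrak l_j$ be $M^{1-j}$ times the $\Z$-span of the $j$-fold brackets of $A$ and $B$, so that $[\mathfrak l_i,\mathfrak l_j]\subset M\mathfrak l_{i+j}$. Choose a homogeneous basis of $\bigoplus_j\mathfrak l_j$ that begins with $A,B$, and call the degrees $d_1,\dots,d_m$. In exponential coordinates we obtain a group $H=(\Z^m,\cdot)$ that contains $a$ and $b$, and whose law is given by polynomials with integer coefficients. Thus reduction modulo any integer is a homomorphism.

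The dilations $\delta_k(x)=(k^{d_i}x_i)_i$ are homomorphisms too. The subgroup $H_k=\delta_k(H)$ contains the kernel of reduction modulo $k^d$, and its image modulo $k^d$ has $k^{dm-D-1}$ elements. Therefore,
\begin{equation}\label{e:coset}
\text{each left coset of $H_k$ consists of $k^{dm-D-1}$ classes modulo $k^d$.}
\end{equation}

Let $\nu(x)=x_1+x_2$. This is a homomorphism $H\to\Z$, with $\nu(a)=\nu(b)=1$. Its kernel $G$ is identified with $\Z^{m-1}$ by the coordinates $x_2,\dots,x_m$. As above, $\delta_k(G)$ has index $k^D$ in $G$, and it contains the elements of $G$ that vanish modulo $k^d$.

The group $G$ contains $\Gamma$, and our operators act separately on each left coset of $\Gamma$. Since $p\le q$, their norms on $G$ and on $\Gamma$ agree. We work on $G$ from now on. Note that passing to the adjoint of $\A_N$ just exchanges $a$ and $b$.

The balls $\mathcal B_N=\{x\in G:|x_i|\le N^{d_i}\}$ are symmetric, and by homogeneity
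\[
|\mathcal B_N|\simeq N^D,\qquad \mathcal B_N\mathcal B_N\subset \mathcal B_{CN},\qquad \gamma(n)\in\mathcal B_{CN}\quad(1\le n\le N).
\]
So $\A_N\one_{\mathcal B_{C'N}}=1$ on $\mathcal B_N$, for a suitable $C'$. The $\gamma(n)$ are distinct, so $\A_N$ sends a point mass to a function of $\ell^q$ norm $N^{-1+1/q}$, and so does its adjoint. These facts prove the lower bound in \eqref{e:main}.

\medskip
Let $c_1,\dots,c_m$ alternate between $a$ and $b$, starting with either letter. Define
\[
\Psi(t)=c_1^{t_1}c_2^{t_2}\cdots c_m^{t_m},\qquad t\in\Z^m .
\]
This is a polynomial map with integer coefficients and degree at most $d$. Write $\Jac(t)$ for its Jacobian determinant, and $v$ for the $2$-adic valuation.

\begin{lemma}\label{l:jac}
The polynomial $\Jac$ is not zero. If $k>2V\ge 0$ are integers and $h\in\Z^m$, then at most $d^m2^{mV}$ classes $t$ modulo $2^k$ satisfy both $\Psi(t)\equiv h \pmod{2^k}$ and $v(\Jac(t))\le V$.
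\end{lemma}

\begin{proof}
Let $Z_j\subset\mathbb C^m$ be the Zariski closure of the products $c_1^{t_1}\cdots c_j^{t_j}$, with complex $t_i$. These varieties are irreducible and increasing, and $\dim Z_1=1$. If $Z_j=Z_{j+1}$, then $Z_j$ is invariant under right multiplication by all $a^t$ and $b^t$. These elements generate the complex group, so that $Z_j=\mathbb C^m$. Hence the dimension increases until it reaches $m$. Thus $\Psi$ is dominant, and $\Jac\ne0$.

If $t$ is as in the statement, Hensel's Lemma provides a $2$-adic solution of $\Psi(t^*)=h$ with $t^*\equiv t\pmod{2^{k-V}}$. As $k-V>V$, we have $\Jac(t^*)\neq0$. By B\'ezout's Theorem there are at most $d^m$ such $t^*$, and each accounts for $2^{mV}$ classes.
\end{proof}

\begin{lemma}\label{l:small}
There is a constant $C_0$ with this property. Let $\ell\ge1$, and let $t_1,\dots,t_m$ be random integers. Suppose that, conditionally on $t_1,\dots,t_{i-1}$, each value of $t_i$ modulo $2^\ell$ has probability at most $\rho$. Then $v(\Jac(t))>C_0\ell$ with probability at most $C_0\rho$.
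\end{lemma}

\begin{proof}
Suppose that $P\in\Z[t]$ has degree at most $e$, and has a coefficient of valuation $v_0$. The integers $t$ with $v(P(t))>v_0+e\ell$ lie in at most $e$ classes modulo $2^\ell$. Otherwise, Lagrange interpolation at $e+1$ incongruent points would show that every coefficient has valuation greater than $v_0$.

Let $e=\deg\Jac$, and substitute $t_1,\dots,t_m$ into $\Jac$ one at a time. Outside of probability $e\rho$, a substitution raises the least valuation of a coefficient by at most $e\ell$. There are $m$ substitutions.
\end{proof}

\section{Counting Cosets}

The upper bound in \eqref{e:main} comes from an inequality of Loomis--Whitney type in $H$.

\begin{theorem}\label{t:LW}
Let $\Omega\subset H$ satisfy $1\le\nu\le N$ on $\Omega$. Suppose that $\Omega$ meets $n_a$ left cosets of $\langle a\rangle$, and $n_b$ left cosets of $\langle b\rangle$. Then for all $\epsilon>0$,
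\[
|\Omega|^{2D-1}\lesssim_\epsilon N^{D-1+\epsilon}(n_an_b)^D .
\]
\end{theorem}

Fix a large integer $K$, and put $J=K^3$. Increasing $N$ by a factor that depends only on $K$, we assume that $N=2^L$, where $L$ is a large multiple of $K^{2J}$. In this section, the constants in $O(\cdot)$ do not depend on $K$, while $o(L)$ refers to $L\to\infty$ with $K$ fixed. All intervals have their endpoints in
\[
\mathcal U=[0,L]\cap K^{-2J}L\Z .
\]
The size of $\mathcal U$ depends only on $K$, so errors $o(L)$ can be summed over intervals.

For $c\in\{a,b\}$, a \emph{$c$-line of depth $u$} is a left coset of $\langle c^{2^u}\rangle$. For $u\in\mathcal U$, such a line has at most $2^{L-u}$ points of $\Omega$.

\begin{lemma}\label{l:unif}
There are $\Omega'\subset\Omega$ with $|\Omega'|\ge2^{-o(L)}|\Omega|$, and non-increasing functions $h_a,h_b$ on $\mathcal U$ that vanish at $L$, so that every $c$-line of depth $u\in\mathcal U$ that meets $\Omega'$ does so in $2^{h_c(u)+o(L)}$ points.
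\end{lemma}

\begin{proof}
The lines define $r=2|\mathcal U|$ partitions of $\Omega$. Label each point by the numbers $\lfloor\log_2|P|\rfloor$, where $P$ runs over the $r$ atoms that contain it. Some label $(h_c(u))$ is carried by a set of at least $\rho|\Omega|$ points, where $\rho=(L+1)^{-r}$. Start with this set. Whenever an atom $P$ meets the current set, but in fewer than $\rho|P|/(2r)$ points, delete those points. No atom is used twice, so at most $\rho|\Omega|/2$ points are lost. What remains is $\Omega'$.
\end{proof}

For an interval $I=[u,u']$, define the \emph{defects}
\[
\Delta_c(I)=|I|-h_c(u)+h_c(u'),\qquad \Delta=\Delta_a+\Delta_b .
\]
They are additive in $I$. A line of depth $u$ consists of $2^{|I|}$ lines of depth $u'$, and so
\begin{equation}\label{e:defect}
-o(L)\le\Delta_c(I)\le|I| .
\end{equation}
In each left coset of $H_{2^u}$ that meets $\Omega'$, count the left cosets of $H_{2^{u'}}$ that meet $\Omega'$. Let $2^{R(I)}$ be the least of these counts. Then $R$ is non-negative and superadditive over adjacent intervals, and $|\Omega|\ge2^{R([0,L])}$.

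We have two lower bounds for $R$. A $c$-line of depth $u$ lies in one coset of $H_{2^u}$, and its sublines of depth $u'$ lie in distinct cosets of $H_{2^{u'}}$. This gives the first,
\begin{equation}\label{e:narrow}
R(I)\ge|I|-\Delta_c(I)-o(L),\qquad c\in\{a,b\}.
\end{equation}
The second applies when lines of both kinds branch at the beginning of the interval.

\begin{lemma}\label{l:broad}
Let $u,\ell\in\mathcal U$, with $\ell>0$. Put $w=K\ell$, and suppose that $u+dw\le L$. If
\begin{equation}\label{e:good}
\Delta_c([u,u+\ell])\le\bigl(1-\tfrac1{2K}\bigr)\ell,\qquad c\in\{a,b\},
\end{equation}
then
\[
R([u,u+w])\ge(D+1)w-\tfrac m2\Delta([u,u+dw])-O(\ell)-o(L).
\]
\end{lemma}

\begin{proof}
Fix $\omega_0\in\Omega'$. For $i=1,\dots,m$, choose $\omega_i$ uniformly among the points of $\Omega'$ on the $c_i$-line of depth $u$ through $\omega_{i-1}$. Write $\omega_i=\omega_{i-1}c_i^{2^ut_i}$, so that
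\[
\omega_m=\omega_0\,\delta_{2^u}(\Psi(t))\in\Omega'\cap\omega_0H_{2^u}.
\]
Fixing $t_i$ modulo $2^k$ confines $\omega_i$ to a line of depth $u+k$. If $u+k\in\mathcal U$, Lemma~\ref{l:unif} shows that, given the earlier choices, this event has probability at most
\begin{equation}\label{e:prob}
2^{-k+\Delta_{c_i}([u,u+k])+o(L)} .
\end{equation}

Take $k=\ell$. By \eqref{e:good}, the bound is $2^{-\ell/(2K)+o(L)}$, which tends to zero since $\ell\ge K^{-2J}L$. By Lemma~\ref{l:small}, the event $\mathcal E$ that $v(\Jac(t))\le V:=\lfloor C_0\ell\rfloor$ has probability at least $\frac12$.

Now take $k=dw$, which exceeds $2V$ since $K$ is large. Fixing the coset $\omega_mH_{2^{u+w}}$ fixes the coset $\Psi(t)H_{2^w}$. By \eqref{e:coset}, this leaves $2^{(dm-D-1)w}$ values of $\Psi(t)$ modulo $2^{dw}$. On $\mathcal E$, each value comes from at most $d^m2^{mV}$ classes $t$, by Lemma~\ref{l:jac}. The probability of one class is at most the product over $i$ of the bounds \eqref{e:prob}. Altogether, the probability that $\mathcal E$ holds and that $\omega_m$ is in a given coset of $H_{2^{u+w}}$ is at most
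\[
2^{-(D+1)w+\sum_{i}\Delta_{c_i}([u,u+dw])+O(\ell)+o(L)} .
\]
These probabilities sum to at least $\frac12$, and $\omega_0$ was arbitrary. Hence
\[
R([u,u+w])\ge(D+1)w-\sum_{i=1}^m\Delta_{c_i}([u,u+dw])-O(\ell)-o(L).
\]
Average this inequality over the two choices of $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LW}]
We show that
\begin{equation}\label{e:goal}
R([0,L])\ge(D+1)L-D\Delta([0,L])-O(L/K)-o(L).
\end{equation}
This is enough. Indeed, $\Delta([0,L])=2L-h_a(0)-h_b(0)$, and $h_c(0)\ge\log_2(|\Omega|/n_c)-o(L)$. So \eqref{e:goal} gives
\[
(2D-1)\log_2|\Omega|\le(D-1)L+D\log_2(n_an_b)+O(L/K)+o(L),
\]
and $K$ can be taken as large as we like.

We begin by choosing a scale. For $0\le j\le J$, divide $[0,L]$ into intervals $I$ of length $K^{-2j}L$, and let $s_{c,j}$ equal $\Delta_c(I)/|I|$ on $I$. This is a martingale in $j$, and it is bounded by one in absolute value, by \eqref{e:defect}. Its differences are orthogonal, so that for some $j<J$,
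\begin{equation}\label{e:stable}
\sum_{c\in\{a,b\}}\int_0^L|s_{c,j+1}-s_{c,j}|^2\le 2L/J .
\end{equation}
Call the intervals of generation $j$ \emph{blocks}, and those of generation $j+1$ \emph{cells}. Let $\ell$ be the length of a cell and $w=K\ell$, so that a block has length $Kw$.

A block $I$ is \emph{narrow} if $\Delta_c(I)\ge(1-\frac1K)|I|$ for some $c$, say $c=a$. Then \eqref{e:narrow} for $b$, together with \eqref{e:defect}, yields
\begin{equation}\label{e:N}
R(I)\ge(D+1)|I|-D\Delta(I)-O(|I|/K)-o(L).
\end{equation}

The other blocks are \emph{broad}. A cell in a broad block is \emph{bad} if it violates \eqref{e:good}. On a bad cell, one of the differences in \eqref{e:stable} is at least $\frac1{2K}$. So the bad cells have total length at most $8L/K$.

Move through a broad block $I$ from left to right. At position $u$, stop if $[u,u+dw]\not\subset I$. Otherwise, if the cell starting at $u$ is bad, advance by $\ell$. If it is not bad, select $[u,u+w]$ and advance by $w$. At most $K$ intervals are selected. They cover $I$, except for bad cells and a final piece of length at most $d|I|/K$. Each cell lies in at most $d$ of the extended intervals $[u,u+dw]$. By \eqref{e:defect}, the defects of the extended intervals therefore sum to at most $d\Delta(I)+o(L)$.

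Write $z(I)$ for the length of the bad cells in $I$. Lemma~\ref{l:broad} gives
\begin{equation}\label{e:B}
R(I)\ge(D+1)|I|-\tfrac{dm}2\Delta(I)-O\bigl(|I|/K+z(I)\bigr)-o(L).
\end{equation}
By \eqref{e:hyp} and \eqref{e:defect}, we can replace $\frac{dm}2$ by $D$. Summing \eqref{e:N} and \eqref{e:B} over the blocks proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{e:main}]
Given $E,F\subset G$, set
\[
\Omega=\{xa^n: x\in E,\ 1\le n\le N,\ x\gamma(n)\in F\}.
\]
The point $xa^n$ determines $n=\nu(xa^n)$, and then $x$. So $|\Omega|=N(\A_N\one_F,\one_E)$. Since $xa^n=x\gamma(n)b^n$, we have $n_a\le|E|$ and $n_b\le|F|$. With $p=2-\frac1D$, Theorem~\ref{t:LW} reads
\[
(\A_N\one_F,\one_E)\lesssim_\epsilon N^{-1/p+\epsilon}(|E||F|)^{1/p}.
\]

Let $f,g\ge0$ have $\ell^p$ norm one. The parts of $f$ and $g$ below $N^{-C}$ have $\ell^{p'}$ norm at most $N^{-1}$, for large $C$. They can be discarded, as $\A_N$ and its adjoint are contractions on $\ell^{p'}$. Only $O(\log 2N)$ dyadic level sets remain. So \eqref{e:main} holds at $(\frac1p,\frac1{p'})$, which is the point where the three terms of \eqref{e:theta} agree.

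The estimate is trivial when $(\frac1p,\frac1q)$ is $(0,0)$, $(1,1)$ or $(1,0)$. These four points divide the region $p\le q$ into three triangles, and $\theta$ is affine on each. Apply the Riesz--Thorin Theorem.
\end{proof}

\section{Scale-Free Bound}

We remove the $\epsilon$ from \eqref{e:main}. The principal case is \eqref{e:diag}. Fix $2-\frac1D<p<2$, put $\kappa=\frac1p-\frac1{p'}$, and let
\[
\mathcal M(N)=N^{D\kappa}\|\A_N\|_{\ell^p\to\ell^{p'}} .
\]
We know that $\mathcal M(N)\lesssim_\epsilon N^\epsilon$. We will find $\eta>0$ so that for large $N$,
\begin{equation}\label{e:rec}
1+\mathcal M(N)\le(1+CN^{-\eta})\max_{N'\le N^{1-1/(4d)}}\bigl(1+\mathcal M(N')\bigr).
\end{equation}
When this is iterated, the product of the factors stays bounded. Thus $\mathcal M$ is bounded.

Set $P=N^{1/(3d)}$ and $\lambda=P^{1/8}$. Say that $f\ge0$ is \emph{low} if $\|f\|_p\le1$, $f^p\le\lambda N^{-D}$, and $f$ is supported on at most $\lambda$ left translates of $\mathcal B_{C_1N}$. Here $C_1$ is a large constant.

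\begin{lemma}\label{l:HL}
There is an $\eta>0$ so that every $f\ge0$ with $\|f\|_p\le1$ is a sum $f_H+f_L$ of non-negative functions, where $f_L$ is low and
\[
\|\A_Nf_H\|_{p'}+\|\A_N^*f_H\|_{p'}\lesssim N^{-D\kappa-\eta}.
\]
\end{lemma}

\begin{proof}
We only discuss $\A_N$, as the adjoint $\A_N^*$ has the same form. There are two contributions to $f_H$. The first is the restriction $f_1$ of $f$ to $\{f^p>\lambda N^{-D}\}$. Take $r<p$ so close to $p$ that $\theta(r,p')=D(\frac1r-\frac1{p'})$. Then $\|f_1\|_r\le(N^D/\lambda)^{1/r-1/p}$, and \eqref{e:main} gives
\[
\|\A_Nf_1\|_{p'}\lesssim_\epsilon N^{-D\kappa+\epsilon}\lambda^{1/p-1/r}.
\]

Choose $\mathcal B=\mathcal B_{CN}$ to contain $\mathcal B_N\gamma(n)$ for $1\le n\le N$. Call $x$ \emph{light} if the sum of $f^p$ over $x\mathcal B\mathcal B$ is at most $1/\lambda$. The second contribution is the restriction $f_2$ of $f-f_1$ to the light points. The sum of $f_2^p$ over any $z\mathcal B$ is at most $1/\lambda$, because $x\in z\mathcal B$ implies $z\mathcal B\subset x\mathcal B\mathcal B$. On $z\mathcal B_N$, the function $\A_Nf_2$ depends only on $f_2\one_{z\mathcal B}$. Summing over $z\in G$,
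\[
|\mathcal B_N|\,\|\A_Nf_2\|_{p'}^{p'}
\le\|\A_N\|_{p\to p'}^{p'}\sum_z\Bigl(\sum_{z\mathcal B}f_2^p\Bigr)^{p'/p}
\le\|\A_N\|_{p\to p'}^{p'}\,\lambda^{1-p'/p}\,|\mathcal B| .
\]
Hence $\|\A_Nf_2\|_{p'}\lesssim_\epsilon N^{-D\kappa+\epsilon}\lambda^{-\kappa}$. Both contributions are acceptable for small $\epsilon$.

It remains to see that $f_L=f-f_1-f_2$ is low. Take a maximal family of points $x_i$ that are not light, and for which the sets $x_i\mathcal B\mathcal B$ are disjoint. It has at most $\lambda$ members, and the sets $x_i\mathcal B^4$ cover the support of $f_L$.
\end{proof}

A low function is evenly distributed modulo $\pi^d$, for most primes $\pi$ of size $P$. For $\phi\in\ell^1(G)$, let $\phi_\pi$ be the density of its push forward to $(\Z/\pi^d\Z)^{m-1}$, with respect to uniform probability. The $L^2$ norms below refer to that probability.

\begin{lemma}\label{l:equi}
If $f$ and $g$ are low, there is a prime $P\le \pi\le2P$ for which
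\[
\|(f^p)_\pi\|_{L^2},\ \|(g^p)_\pi\|_{L^2}\le1+O(P^{-1/2}).
\]
\end{lemma}

\begin{proof}
We use the large sieve in several variables \cite{Hux}. If $\phi$ is supported on a box $\mathcal B\subset\Z^{m-1}$ whose sides are at least $N$, and $\Theta\subset\mathbb T^{m-1}$ is $1/N$ separated, then $\sum_{\xi\in\Theta}|\widehat\phi(\xi)|^2\lesssim|\mathcal B|\|\phi\|_{\ell^2}^2$.

The non-zero points of $(\pi^{-d}\Z/\Z)^{m-1}$, for $P\le \pi\le2P$, are all distinct. They are separated by $(2P)^{-2d}\ge1/N$. So, if $0\le\phi\le\lambda N^{-D}$ is supported on $\mathcal B_{C_1N}$ and has sum at most one, Plancherel's Theorem gives
\[
\sum_{P\le \pi\le2P}\Bigl\|\phi_\pi-\sum\phi\Bigr\|_{L^2}^2\lesssim\lambda .
\]
Left translation permutes the classes modulo $\pi^d$, so the same is true on any translate of the ball. By the triangle inequality, the bound holds for $f^p$ and for $g^p$, with $\lambda^3$ on the right. There are $\gtrsim P/\log P$ primes in the sum, and $\lambda^3P^{-1}\log P\lesssim P^{-1/2}$.
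\end{proof}

\begin{proof}[Proof of \eqref{e:rec}]
By Lemma~\ref{l:HL}, we need only estimate $(\A_Nf,g)$ for low $f$ and $g$. Take $\pi$ from Lemma~\ref{l:equi}, and put $N'=\lceil N/\pi\rceil$. Write $n=r+\pi t$, where $-\pi<r\le0$ and $1\le t\le N'$. The curve has the symmetry
\[
\gamma(r+\pi t)=a^r\,\delta_\pi(\gamma(t))\,b^{-r}.
\]
For each $r$, the set $Ga^r=\nu^{-1}(r)$ is a union of $\pi^D$ cosets $z_{r,i}\delta_\pi(G)$. Define functions on $G$ by
\[
f_{r,i}(x)=f(z_{r,i}\delta_\pi(x)b^{-r}),\qquad g_{r,i}(x)=g(z_{r,i}\delta_\pi(x)a^{-r}).
\]
Then
\[
(\A_Nf,g)\le\frac{N'}N\sum_{r,i}(\A_{N'}f_{r,i},g_{r,i})
\le\frac{N'}N\,\mathcal M(N')(N')^{-D\kappa}\sum_{r,i}\|f_{r,i}\|_p\|g_{r,i}\|_p .
\]

Fix $r$. The sets $z_{r,i}\delta_\pi(G)b^{-r}$ partition $G$, and each consists of the same number of classes modulo $\pi^d$. Thus $\pi^D\|f_{r,i}\|_p^p$ is the average of $(f^p)_\pi$ over the $i$th set. Since $1<2/p<2$, Jensen's inequality gives
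\[
\pi^{-D}\sum_i\bigl(\pi^D\|f_{r,i}\|_p^p\bigr)^{2/p}\le\|(f^p)_\pi\|_{L^2}^{2/p}.
\]
That is, $\sum_i\|f_{r,i}\|_p^2\le(1+O(P^{-1/2}))\pi^{-D\kappa}$. The same holds for $g$. Use Cauchy--Schwarz in $i$, sum over the $\pi$ values of $r$, and note that $N\le \pi N'\le N+2P$. We arrive at
\[
(\A_Nf,g)\le(1+O(P^{-1/2}))\,\mathcal M(N')N^{-D\kappa}.
\]
This proves \eqref{e:rec}, and with it \eqref{e:diag}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:main}]
Put $(\alpha,\beta)=(\frac1p,\frac1q)$. Interpolating \eqref{e:diag} with the trivial bounds for $p=q$ covers the region where the first term of \eqref{e:theta} is strictly the smallest. The other two regions are exchanged by duality. So assume that $1-\beta<\min\{\alpha,D(\alpha-\beta)\}$. If $\alpha=1$, the norm is exactly $N^{-1+\beta}$. The remaining points form an open set, and by interpolation it is enough to prove there that
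\begin{equation}\label{e:sub}
N(\A_N\one_F,\one_E)\lesssim N^{\beta}|F|^{\alpha}|E|^{1-\beta}.
\end{equation}
If $|F|>N^{\beta/2}$, this follows from \eqref{e:main} with a slightly smaller $\alpha$.

Suppose that $|F|\le N^{\beta/2}$, and that $E$ and $F$ are not empty. The components of $\gamma(n)^{-1}\gamma(n')$ in $\h_1$ and $\h_2$ are $(n'-n)(A-B)$ and $\frac12(n'-n)(n'+n)[B,A]$. They determine $n$ and $n'$, if $n\ne n'$. So two distinct points of $F$ lie together in at most one of the sets $\{x\gamma(n):1\le n\le N\}$. It follows that the left side of \eqref{e:sub} is at most $|E|+|F|^2$. It is also at most $N|F|$. Hence it is at most $(N|F|)^\beta|E|^{1-\beta}+N^\beta$, and \eqref{e:sub} follows since $\beta\le\alpha$.
\end{proof}

\section{The Primes}

For a real weight $w$ supported on $[1,N]$, write $\A^wf(x)=N^{-1}\sum_nw(n)f(x\gamma(n))$. Set $s=d+1$, and define the Gowers norm by
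\[
\|w\|_{U^s}^{2^s}=N^{-s-1}\sum_{n\in\Z,\,h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}w(n+\omega\cdot h).
\]
The next estimate is of a familiar kind in the commutative setting, see \cite{FHK}.

\begin{lemma}\label{l:vdC}
We have $\|\A^w\|_{\ell^2\to\ell^2}\lesssim\|w\|_{U^s}$.
\end{lemma}

\begin{proof}
For a sequence $g$ in $G$, put $\partial_hg(n)=g(n)^{-1}g(n+h)$. Suppose that the $i$th coordinate of $g$ is a polynomial of degree at most $d_i-k$ for all $i$, where $k\ge0$. Then $\partial_hg$ has the same property, with $k+1$ in place of $k$. Indeed, the $i$th coordinate of $x^{-1}y$ is homogeneous of weighted degree $d_i$, and it lies in the ideal generated by the $y_j-x_j$. So $\partial_{h_1}\cdots\partial_{h_d}\gamma$ is constant.

The operator $(\A^w)^*\A^w$ is $N^{-1}$ times a sum, over $|h|<N$, of operators of the same form. They have weight $w(n)w(n+h)$ and curve $\partial_h\gamma$. Iterate this $d$ times, using Cauchy--Schwarz between the steps, to get
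\[
\|\A^w\|_{2\to2}^{2^d}\lesssim N^{-d}\sum_{h\in(-N,N)^d}\Bigl|\frac1N\sum_n\prod_{\omega\in\{0,1\}^d}w(n+\omega\cdot h)\Bigr| .
\]
One more use of Cauchy--Schwarz bounds the right side by a multiple of $\|w\|_{U^s}^{2^d}$.
\end{proof}

Let $\Lambda'(n)$ be $\log n$ for prime $n$, and zero otherwise. Here is its High Low decomposition. The computation is the standard one for the Cram\'er model, as in \cite{TT}.

\begin{lemma}\label{l:sieve}
Fix $C_2$, and let $N$ be large. For $3\le Q\le(\log N)^{C_2}$, we have $\Lambda'\le w_H+w_L$ on $[1,N]$, where
\[
\|\A^{w_H}\|_{\ell^2\to\ell^2}\lesssim Q^{-1/2^{s+1}},\qquad 0\le w_L\lesssim(\log Q)^2 .
\]
\end{lemma}

\begin{proof}
On $[1,N]$, let $\Lambda_z(n)=\prod_{\pi\le z}\frac \pi{\pi-1}\one_{\pi\nmid n}$. Put $u=(2s+4)\log Q$ and $z=N^{1/u}$, so that $Q\le z\le N^{1/2}$. By Mertens' Theorem, $\Lambda'\le Cu\Lambda_z+(\log N)\one_{[1,z]}$. Take
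\[
w_L=Cu\Lambda_Q,\qquad w_H=Cu(\Lambda_z-\Lambda_Q)+(\log N)\one_{[1,z]} .
\]
The bound on $w_L$ is clear, and the last term of $w_H$ contributes at most $N^{-1/2}\log N$ to the norm. By Lemma~\ref{l:vdC}, it remains to show that
\begin{equation}\label{e:U}
\|\Lambda_z-\Lambda_Q\|_{U^s}^{2^s}\lesssim1/Q .
\end{equation}

Recall the Fundamental Lemma of the sieve \cite[Lemma 6.3]{IK}. Let $\mathcal C$ be a finite set, with subsets $\mathcal C_\pi$ for $\pi\le z$. For squarefree $k$ composed of these primes, write $|\bigcap_{\pi\mid k}\mathcal C_\pi|=\varrho(k)|\mathcal C|+r_k$. Suppose that $\varrho$ is multiplicative, with $0\le\varrho(\pi)\le\min\{C/\pi,1-1/C\}$. Then for $Y\ge z$, the number of points in no $\mathcal C_\pi$ is
\[
|\mathcal C|\prod_{\pi\le z}(1-\varrho(\pi))\bigl(1+O(e^{-\log Y/\log z})\bigr)+O\Bigl(\sum_{k\le Y}|r_k|\Bigr).
\]

Let $\mathcal C$ be the set of $(n,h)$ for which every $n+\omega\cdot h$ lies in $[1,N]$. These are the lattice points of a convex body. Expand the left side of \eqref{e:U} as an alternating sum over the set $S$ of vertices $\omega$ that carry $\Lambda_z$. Each term is a sieve problem on $\mathcal C$. We sift all the forms $n+\omega\cdot h$ by the primes up to $Q$, and the forms with $\omega\in S$ by the primes in $(Q,z]$. Here $r_k=O(k^{s+1}N^s)$. With $Y=N^{1/(2s+4)}$, the term is
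\[
N^{-s-1}|\mathcal C|\,\bigl(1+O(1/Q)\bigr)\prod_{\pi\le z}\beta_\pi(S)+O(N^{-1/3}),
\]
where $\beta_\pi(S)$ is the mean, modulo $\pi$, of the factors that belong to $\pi$.

Any two of the forms are linearly independent modulo $\pi$, so that $\beta_\pi(S)=1+O(\pi^{-2})$. For $\pi\le Q$, this factor does not depend on $S$. So all the terms agree up to $O(1/Q)$, and their main parts cancel. This is \eqref{e:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:primes}]
The operators $\mathcal P_N$ are uniformly bounded on every $\ell^p$. By interpolation, it is enough to prove the restricted estimate
\begin{equation}\label{e:P}
(\mathcal P_N\one_F,\one_E)\lesssim N^D\sigma^{1/p},\qquad\sigma=N^{-2D}|E||F|,
\end{equation}
for $2-\frac1D<p<2$ and large $N$. If $\sigma\ge\frac12$, this follows from the $\ell^2$ bound.

Fix $2-\frac1D<r<p$. By \eqref{e:diag}, $(\A_N\one_F,\one_E)\lesssim N^D\sigma^{1/r}$. Since $\Lambda'\le\log N$, we obtain \eqref{e:P} unless $\sigma\ge(\log N)^{-C}$, for a constant $C$ that depends on $p$ and $r$. In that case, $Q=\sigma^{-2^{s+1}}$ is permitted in Lemma~\ref{l:sieve}. Estimate the High term in $\ell^2$, and the Low term by \eqref{e:diag}, to get
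\[
(\mathcal P_N\one_F,\one_E)\lesssim N^D\bigl(\sigma^{3/2}+(\log\tfrac1\sigma)^2\sigma^{1/r}\bigr)\lesssim N^D\sigma^{1/p}. \qedhere
\]
\end{proof}

\section{The Corollaries}

\begin{proof}[Proof of Corollary~\ref{c:frac}]
Put $(\alpha,\beta)=(\frac1p,\frac1q)$. Testing $\mathcal I_\lambda$ and its adjoint on a point mass shows that $\beta<\lambda$ and $1-\alpha<\lambda$ are necessary. Testing on large balls gives $D(\alpha-\beta)\ge1-\lambda$.

Conversely, for $f\ge0$ we have $\mathcal I_\lambda f\lesssim\sum_NN^{1-\lambda}\A_Nf$, the sum being over powers of two. If all three inequalities are strict, then $\theta(p,q)>1-\lambda$, and the series converges by \eqref{e:main}.

The other allowed exponents form an open segment on which $0<\beta<\alpha<1$ and $D(\alpha-\beta)=1-\lambda<\min\{\alpha,1-\beta\}$. We use the summation argument of Bourgain \cite{B85}. For small $\eta>0$, the scale-free bound holds at $(\alpha\pm\eta,\beta)$. Thus
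\[
(\mathcal I_\lambda\one_F,\one_E)\lesssim|F|^\alpha|E|^{1-\beta}\sum_N\min\Bigl\{\frac{|F|}{N^D},\frac{N^D}{|F|}\Bigr\}^{\eta}\lesssim|F|^\alpha|E|^{1-\beta}.
\]
Interpolate these restricted estimates along the segment.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:general}]
Extending $f$ by zero, we can work on the rational Mal'cev completion $G'$ of the given group, with counting measure. There, $\log g(t)$ is a polynomial, and we can write
\[
g(t)^{-1}g'(t)=\sum_{j\ge1}\frac{t^{j-1}}{(j-1)!}Y_j ,
\]
a finite sum. Give $Y_j$ weight $j$. Choose $d\ge2$ so that all the $Y_j$, and all their brackets, vanish in weights greater than $d$. Let $\h$ be free of step $d$, and put $p_0=2-\frac1D$.

By Lazard elimination \cite[Theorem 0.6]{R}, the Lie algebra of $G$ is the free algebra on the $X_j=(\ad B)^{j-1}(A-B)$, truncated above weight $d$. So $X_j\mapsto Y_j$ defines a homomorphism $\varphi:G\to G'$. By \eqref{e:log}, $\varphi(\gamma(n))=g(n)$.

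For $y\in G'$, apply \eqref{e:diag} to $f(y\varphi(x))\one_{\mathcal B_{CN}}(x)$. This gives
\[
\sum_{x\in\mathcal B_N}\Bigl|\frac1N\sum_{n=1}^Nf(y\varphi(x)g(n))\Bigr|^{p'}
\lesssim N^{-D(p'/p-1)}\Bigl(\sum_{x\in\mathcal B_{CN}}|f(y\varphi(x))|^p\Bigr)^{p'/p}.
\]
Let $k$ be the size of the largest fiber of $\varphi$ on $\mathcal B_{CN}$. The sum in parentheses is at most $k\|f\|_p^p$, and its sum over $y$ is $|\mathcal B_{CN}|\|f\|_p^p$. Summing the display over $y$, we see that the average along $g$ has norm $\lesssim(kN^{-D})^{1/p-1/p'}$.

Finally, choose one preimage in $\mathcal B_{C_rN}$ for each point of $S_N^r$. Translating the largest fiber by these preimages gives disjoint subsets of $\mathcal B_{C_r'N}$. Hence $k|S_N^r|\lesssim_rN^D$, and the proof is finished.
\end{proof}

\end{document}
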